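\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sld}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Finite quotients of the handlebody group]{Small finite quotients of the handlebody mapping class group}
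\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite quotients of the mapping class group of a handlebody of genus $g\ge3$. We prove that the smallest non-abelian one is $\GL(g,\F_2)$, and we determine the simple ones up to an order doubly exponential in $g$. The second result comes from a theorem on linear representations of dimension at most $2^{g/7-2}$ over an arbitrary field.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $H_g$ is an oriented handlebody of genus $g$ with boundary $\Sigma_g$, and $D$ is a disk in $\Sigma_g$. We write $\cH_g$ for the mapping class group of $H_g$, and $\cH_{g,1}$ for the mapping class group relative to $D$. Since $\cH_{g,1}$ surjects onto $\cH_g$, restrictions on its quotients and representations also apply to $\cH_g$. The action on $\pi_1H_g=F_g$ gives an exact sequence
\begin{equation}\label{eq:luft}
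1\longrightarrow\cL_{g,1}\longrightarrow\cH_{g,1}\longrightarrow\Aut F_g\longrightarrow1.
\end{equation}
By Luft~\cite{luft}, the twist group $\cL_{g,1}$ is generated by Dehn twists along meridians; see \cite[Theorem~5.1]{hm} for the version relative to $D$. Let $\cN_{g,1}\supset\cL_{g,1}$ be the kernel of the action $\cH_{g,1}\to\GL(g,\Z)$ on $H_1(H_g)$.

For the mapping class group of $\Sigma_g$ with $g\ge3$, Kielak--Pierro~\cite{kp} showed that the smallest nontrivial quotient is $\Sp(2g,\F_2)$, and Kolay~\cite{kolay} gave an elementary proof. For $\Aut F_g$, Baumeister--Kielak--Pierro~\cite{bkp} showed that the smallest non-abelian quotient is $\GL(g,\F_2)$. Andrew--Hensel--Hughes--Wade~\cite[Problem ``Finite quotients'']{ahhw} asked for the smallest non-abelian, non-nilpotent and non-soluble quotients of $\cH_g$, and proposed $\GL(g,\F_2)$ for the last of these. They also asked which finite simple groups are quotients of $\cH_g$.

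In this paper we answer the first question completely, and the second up to doubly exponential order.

\begin{theorem}\label{thm:smallest}
Let $g\ge3$, and let $\rho\colon\cH_{g,1}\to Q$ be a surjection onto a finite group.
\begin{enumerate}
\item If $\rho(\cL_{g,1})\ne1$, then $|Q|\ge2^g\,|\GL(g,\F_2)|$. This bound is attained by a quotient of $\cH_g$.
\item If $Q$ is non-abelian, then $|Q|\ge|\GL(g,\F_2)|$. Equality holds only if $\rho$ is the action on $H_1(H_g;\F_2)$ followed by an isomorphism.
\end{enumerate}
In particular, $\GL(g,\F_2)$ is the smallest non-abelian, the smallest non-nilpotent and the smallest non-soluble quotient of $\cH_g$.
\end{theorem}

\begin{theorem}\label{thm:simple}
There is an absolute constant $c>0$ with the following property. Let $g\ge3$, and let $Q$ be a finite group with $\log_2|Q|\le c\,2^{g/7}$.
\begin{enumerate}
\item Under any surjection $\cH_{g,1}\to Q$, the image of $\cN_{g,1}$ is nilpotent.
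\item If $Q$ is non-abelian and simple, then it is a quotient of $\cH_g$ if and only if $Q\cong\PSL(g,\F_p)$ for a prime $p$ such that $-1$ is a $g$-th power modulo $p$.
\end{enumerate}
\end{theorem}

We deduce Theorem~\ref{thm:simple} from the next result. A group acts \emph{unipotently} on a module if it acts trivially on each of its own composition factors in that module.

\begin{theorem}\label{thm:linear}
Let $V$ be a representation of $\cH_{g,1}$ over any field, with $\dim V\le2^{g/7-2}$. Then $\cN_{g,1}$ acts unipotently on $V$. In particular, if $V$ is irreducible, then it factors through $\GL(g,\Z)$.
\end{theorem}

The last two theorems have content only for large $g$, and we do not claim that the constant $1/7$ is optimal. The growth types in Theorems~\ref{thm:simple}(1) and \ref{thm:linear} cannot be improved (Remark~\ref{rem:sharp}). We do not classify the simple quotients beyond the stated range.

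The closest earlier work on Theorem~\ref{thm:linear} concerns other groups. Franks--Handel~\cite{fh}, Korkmaz~\cite{korkmaz} and Kaufmann--Salter--Zhang--Zhong~\cite{kszz} classified the complex representations of surface mapping class groups in ranges linear in $g$. Brevidelli~\cite{brevidelli} obtained a quadratic lower bound for the faithful ones. Kielak~\cite{kielak} showed that complex representations of $\Out F_g$ of dimension less than $\binom{g+1}2$ factor through $\GL(g,\Z)$ when $g\ge6$. For $\cH_g$, Bader~\cite{bader} studied the Prym representations of finite index subgroups.

Our starting point is the method by which Ishida--Sato~\cite[Section~3]{is} computed $H_1(\cH_g;H_1(\Sigma_g))$. By the lantern relation, the twist group is normally generated by a single twist. Its contribution is therefore controlled by the stabilizer of one meridian, and what remains is a question about the free group. We use this method in Lemmas~\ref{lem:gen} and \ref{lem:H1}, and in Section~\ref{sec:smallest}, where we combine it with Kolay's orbit--stabilizer count~\cite{kolay}. Several other ideas are borrowed. The use of commuting perfect subgroups follows \cite{fh,korkmaz}. Our notion of degree is modelled on polynomial coefficient systems~\cite{rww}. Proposition~\ref{prop:slides} compares a subgroup with a diagonal conjugate, in the spirit of Formanek--Procesi~\cite{fp}. Subgroups indexed by sets of handles are used as in \cite{cep}.

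The paper is organized as follows.

In Section~\ref{sec:simple}, we derive Theorem~\ref{thm:simple} from Theorem~\ref{thm:linear}.

In Section~\ref{sec:prelim}, we collect facts about subgroups supported on sub-handlebodies.

In Section~\ref{sec:smallest}, we prove Theorem~\ref{thm:smallest}.

In Section~\ref{sec:degree}, we show that representations of small dimension satisfy certain alternating sum identities.

In Section~\ref{sec:linear}, we use these identities to prove Theorem~\ref{thm:linear}.

\section{On the finite quotients of at most doubly exponential order}\label{sec:simple}
In this section we assume Theorem~\ref{thm:linear}. The first lemma uses the classification of finite simple groups.

\begin{lemma}\label{lem:cfsg}
There is an absolute constant $C$ such that, for every chief factor $M$ of a finite group, $\Aut M$ has a faithful representation of dimension at most $C\log_2|M|$ over some finite field.
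\end{lemma}
\begin{proof}
This is clear if $M$ is abelian. Otherwise $M=T^k$ with $T$ simple, and $\Aut M=\Aut T\wr S_k$. By taking a direct sum of $k$ copies, we reduce to $M=T$. Finitely many groups may be ignored. For an alternating group, use the natural permutation representation of the symmetric group.

Let $T$ be of Lie type in characteristic $p$. A subgroup of index at most two in $\Aut T$ is generated by inner, diagonal and field automorphisms and by the graph automorphisms of simply laced diagrams \cite[Section~2.5]{gls}. It acts faithfully and $\F_p$-linearly on the Lie algebra of the corresponding split adjoint group over the splitting field. This Lie algebra has $\F_p$-dimension $O(\log|T|)$. Induce the representation to $\Aut T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Put $c=1/(4C)$.

(1) Let $M$ be a chief factor of $Q$, and let $\bar N$ be the image of $\cN_{g,1}$ in $\Aut M$. By Lemma~\ref{lem:cfsg} and Theorem~\ref{thm:linear}, $\bar N$ is a $p$-group, and it is normalized by $Q$. If $M$ is abelian, we have used its natural representation. Then the fixed space of $\bar N$ is nonzero and $Q$-invariant, so $\bar N=1$. If $M$ is non-abelian, then $[\bar N,M]\subset\bar N\cap M=1$ in $\Aut M$, and again $\bar N=1$. Thus the image of $\cN_{g,1}$ in $Q$ centralizes every chief factor, so it is nilpotent.

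(2) By (1), a surjection onto $Q$ factors through $\GL(g,\Z)$, and it remains surjective on $\SL(g,\Z)$. By the congruence subgroup property~\cite{bls}, this restriction is the reduction onto some $\PSL(g,\F_p)$ followed by an isomorphism. The reduction extends to a map $\GL(g,\Z)\to\PSL(g,\F_p)$ exactly when $\operatorname{diag}(-1,1,\dots,1)$ induces an inner automorphism of $\PSL(g,\F_p)$. This means that $-1$ is a $g$-th power modulo $p$. The converse follows, because $\cH_g$ surjects onto $\GL(g,\Z)$.
\end{proof}

\begin{remark}\label{rem:sharp}
Gilman~\cite{gilman} proved that for $g\ge3$ the group $\Out F_g$ acts as the full alternating or symmetric group on the set of kernels of surjections $F_g\to A_5$. This set has at most $60^g$ elements. By the congruence subgroup property the action does not factor through $\GL(g,\Z)$, so the image of $\cN_{g,1}$ contains the alternating group. Hence Theorem~\ref{thm:linear} fails in some dimension at most $60^g$, and Theorem~\ref{thm:simple}(1) fails for some group of order at most $(60^g)!$.
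\end{remark}

\section{Summands, fans and slides}\label{sec:prelim}
See \cite{fm,hensel} for background. A \emph{curve} is a simple closed curve in $\Sigma_g-D$, and $t_c$ is the Dehn twist along $c$. A \emph{meridian} is a curve bounding a disk in $H_g$. A \emph{longitude} is a curve that meets some meridian transversally in exactly one point.

\subsection{Definitions}
A \emph{summand} is a handlebody $W\subset H_g$ that is cut off by a disk and is disjoint from $D$. It is a \emph{handle} if its genus is $1$, and a \emph{block} if its genus is $3$. Put $\Sigma_W=W\cap\Sigma_g$, and choose a base point on $\partial\Sigma_W$. Let $\cH(W)$ be the group of mapping classes supported in $W$. Let $\cN(W)\subset\cG(W)\subset\cH(W)$ be the subgroups acting on $H_1(W)$ trivially and with determinant $1$, respectively. The groups of disjoint summands commute.

A \emph{loop} of $W$ is a simple based loop in $\Sigma_W$, or equivalently a curve joined to the base point by an arc. We orient all loops in the same sense at the base point. A \emph{fan} is a sequence $(d_1,\dots,d_k)$ of loops that are the standard generators of an embedded disk with $k$ holes. For $S=\{i_1<\dots<i_r\}$, the product $d_S=d_{i_1}\cdots d_{i_r}$ is again a loop, and we put $d_\emptyset=1$. In a \emph{meridian fan}, the $d_i$ bound disks whose union does not separate $W$.

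We use the change of coordinates principle freely. The group $\cH(W)$ is transitive on each of the following:
\begin{enumerate}
\item[(i)] ordered families of disjoint summands of given genera;
\item[(ii)] ordered systems of $k$ disjoint oriented meridians with connected complement;
\item[(iii)] meridian fans of length $k$;
\item[(iv)] loops that are longitudes.
\end{enumerate}
One matches two such objects by cutting along disks, and adjusts the joining arcs by pushing disks over the boundary. If a handle is left unused, we may compose with a half turn of that handle. Then $\cG(W)$ is also transitive in (ii)--(iv).

Let $c$ and $d$ be disjoint curves joined by an arc, with band sum $c\#d$. The \emph{slide} is
\[
\sld cd=t_{c\#d}\,t_c^{-1}\,t_d^{-1}.
\]
It is symmetric in $c$ and $d$. If $d$ is a meridian, it lies in $\cH_{g,1}$: up to a power of $t_d$, it pushes one side of the disk bounded by $d$ along the arc and around $c$. If moreover a curve $e$ meets $c$ once and misses $d$ and the arc, then $\sld cd(e)$ is a band sum of $e$ and $d$. We put $\sld c1=1$.

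Let $c$ lie outside $W$ and be joined to the base point of $W$. With the appropriate convention for the order of a fan, the lantern relation reads $\sld c{d_1d_2}=\sld c{d_1}\sld c{d_2}$. Hence, for every fan of $W$ and every $\phi\in\cH(W)$,
\begin{equation}\label{eq:lantern}
\sld c{d_S}=\sld c{d_{i_1}}\cdots\sld c{d_{i_r}},\qquad
\phi\sld cd\phi^{-1}=\sld c{\phi(d)}.
\end{equation}

\subsection{Generators}
Choose $g$ disjoint handles, joined in order to a point of $\partial D$ by disjoint arcs. For $J\subset\{1,\dots,g\}$, let $W_J$ be the summand formed by the handles in $J$ and their arcs. Denote its groups by $\cH_J$, $\cG_J$ and $\cN_J$. The summands of disjoint intervals can be isotoped to be disjoint.

\begin{lemma}\label{lem:gen}
Let $g\ge3$.
\begin{enumerate}
\item $\cL_{g,1}$ is generated by the twists along nonseparating meridians.
\item If $W$ has genus at least $3$, then $\cG(W)$ is perfect, and it is generated by the groups $\cG(B)$ of the blocks $B\subset W$.
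\item $\cH_{g,1}$ is generated by the groups $\cH_{\{i,i+1\}}$.
\item If $J$ and $J'$ are intersecting intervals, then $\cG_J$ and $\cG_{J'}$ generate $\cG_{J\cup J'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A separating meridian encloses the sides of a cut system of the summand it bounds. By the lantern relation, its twist is a product of powers of twists along curves enclosing one or two of these sides. Such a curve is nonseparating unless it bounds a handle. The boundary of a handle belongs to a lantern whose other six curves are nonseparating meridians.

(2) The twists in (1) are conjugate in $\cG(W)$. The lantern relation for a meridian fan of length $3$ equates a product of three of them with a product of four, so they vanish in the abelianization. Let $h$ be the genus of $W$. The quotient of $\cG(W)$ by the twist group is $\SAut F_h$, which is perfect and is generated by the conjugates of a Nielsen transvection. Both claims follow.

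(3) Let $\Gamma$ be the subgroup generated. It surjects onto $\cH_g$ by \cite[Theorem~19]{wajnryb}. It contains the framed braids of the handles, and so it contains $t_{\partial D}$ and all $\cH_{\{i,j\}}$. The kernel of $\cH_{g,1}\to\cH_g$ is generated by $t_{\partial D}$ and the pushes of $D$ around nonseparating curves $c$ in the handles. After braiding, $c$ lies in the first handle. Up to twists in $\Gamma$, the push is then $\sld c{\delta_2\cdots\delta_g}^{\pm1}$, where $\delta_j$ is the boundary of the $j$-th handle. This lies in $\Gamma$ by \eqref{eq:lantern}.

(4) By the proof of (3), $\cH_J$ and $\cH_{J'}$ generate $\cH_{J\cup J'}$. A half turn of a common handle normalizes $\cG_J$ and $\cG_{J'}$, and has determinant $-1$. So these groups generate a subgroup of index at most two that is contained in $\cG_{J\cup J'}$.
\end{proof}

\begin{lemma}\label{lem:H1}
For $g\ge3$, the abelianization of $\cN_{g,1}$ is generated by the images of the groups $\cN_J$ with $|J|\le3$.
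\end{lemma}
\begin{proof}
By Magnus~\cite{magnus}, the kernel of $\Aut F_g\to\GL(g,\Z)$ is generated by automorphisms that each involve at most three basis elements. In view of \eqref{eq:luft}, it remains to treat twists along nonseparating meridians.

Let $L=\operatorname{Ker}(H_1(\Sigma_g)\to H_1(H_g))$, with basis $e_1,\dots,e_g$ given by the meridians of the handles. The stabilizer of an oriented nonseparating meridian surjects onto the stabilizer of its class in $\GL(L)$: use the group of the complementary summand, and the slides of the meridian along longitudes. Hence $\cN_{g,1}$ is transitive on the meridians of a given primitive class $v$. Their twists therefore define a single class $t(v)=t(-v)\in H_1(\cN_{g,1})$.

Put $\beta(u,v)=t(u+v)-t(u)-t(v)$. If $(u,v,w)$ is part of a basis of $L$, it is realized by a meridian fan, and the lantern relation gives
\begin{equation}\label{eq:beta}
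\beta(u,v+w)=\beta(u,v)+\beta(u,w).
\end{equation}
Applying this also to $(u,v+w,-w)$, we get $\beta(u,-w)=-\beta(u,w)$, that is,
\begin{equation}\label{eq:par}
t(u+w)+t(u-w)=2t(u)+2t(w).
\end{equation}
Let $M$ be the subgroup generated by all $t(e_i)$ and $t(e_i+e_j)$ with $i\ne j$. By \eqref{eq:par}, it is invariant under signed permutations of the basis. It contains $t(e_1+e_2+e_k)$ for $k\ge3$ by \eqref{eq:beta}, and $t(e_1+2e_2)$ by \eqref{eq:par}. So it is also invariant under $e_1\mapsto e_1+e_2$, and hence under $\GL(L)$. Therefore it contains every $t(v)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:smallest}}\label{sec:smallest}
Let $(u_1,\dots,u_g)$ be the meridian fan given by the handles, and let $b_i$ be a longitude in the $i$-th handle meeting $u_i$ once. The curve $u_S$ meets $b_i$ once if $i\in S$, and misses it otherwise.

\begin{lemma}\label{lem:distinct}
Let $g\ge3$, and let $\rho$ be a homomorphism on $\cH_{g,1}$ with $\rho(\cL_{g,1})\ne1$. Then the $2^g-1$ elements $\rho(t_{u_S})$, for $S\ne\emptyset$, are distinct and nontrivial.
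\end{lemma}
\begin{proof}
They are nontrivial by Lemma~\ref{lem:gen}(1), because all nonseparating meridian twists are conjugate.

Suppose that $\rho(t_{u_S})=\rho(t_{u_T})$ with $i\in S-T$. Choose $j\ne i$. Join $b_i$ to the curve $u_j$ by an arc outside the holed disk of the fan; this is possible since its complement is connected. The slide $\phi=\sld{b_i}{u_j}$ fixes $u_T$. It takes $u_S$ to a meridian $u'$ that is disjoint from $u_S$ and has class $[u_S]\pm[u_j]$. Conjugating by $\phi$ gives $\rho(t_{u'})=\rho(t_{u_T})=\rho(t_{u_S})$.

The complement of $u_S\cup u'$ is connected. By change of coordinates, any two disjoint meridians with connected complement therefore have twists with the same image. So all seven twists in the lantern of $(u_1,u_2,u_3)$ have the same image $t$. Then $t^3=t^4$, and $t=1$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smallest}]
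(1) Let $C_k$ be the centralizer in $Q$ of $\rho(t_{u_1}),\dots,\rho(t_{u_k})$, with $C_0=Q$. If $S\not\subset\{1,\dots,k-1\}$, then $u_1,\dots,u_{k-1},u_S$ are disjoint meridians with connected complement. So some element of $\cH_{g,1}$ fixes $u_1,\dots,u_{k-1}$ and takes $u_k$ to $u_S$. By Lemma~\ref{lem:distinct}, the $C_{k-1}$-conjugacy class of $\rho(t_{u_k})$ has at least $2^g-2^{k-1}$ elements, that is,
\[
[C_{k-1}:C_k]\ge2^g-2^{k-1}.
\]
The group $C_g$ contains $1$ and all $\rho(t_{u_S})$, so $|C_g|\ge2^g$. Therefore
\[
|Q|\ge2^g\prod_{k=1}^g(2^g-2^{k-1})=2^g\,|\GL(g,\F_2)|.
\]
The image of $\cH_g$ in $\Sp(2g,\F_2)$ is the semidirect product of $\GL(g,\F_2)$ with the group of symmetric matrices, and the latter is the image of the twist group. Dividing by the alternating matrices gives $\F_2^g\rtimes\GL(g,\F_2)$, which attains the bound.

(2) Suppose that $Q$ is non-abelian and $|Q|\le|\GL(g,\F_2)|$. By (1), $\rho$ factors through $\Aut F_g$, and it is nontrivial on $\SAut F_g$. Baumeister--Kielak--Pierro~\cite{bkp} proved that, for $g\ge3$, a nontrivial quotient of $\SAut F_g$ either has order greater than $|\GL(g,\F_2)|$ or is the natural quotient $\GL(g,\F_2)$ up to isomorphism. Hence $Q\cong\GL(g,\F_2)$, and $\rho$ is natural on $\SAut F_g$. Since $Q$ has trivial center, this restriction determines $\rho$. The last sentence of the theorem follows because $\GL(g,\F_2)$ is simple.
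\end{proof}

\begin{remark}
The group $\cH_1$ is abelian. The group $\cH_2$ surjects onto $\GL(2,\Z)$, and hence onto $S_3$ and $\PSL(2,\F_5)\cong A_5$. So its smallest non-abelian and non-nilpotent quotient is $S_3$, and its smallest non-soluble quotient is $A_5$.
\end{remark}

\section{Representations of bounded degree}\label{sec:degree}
From now on, modules are finite-dimensional over an algebraically closed field. This loses no generality in Theorem~\ref{thm:linear}. For a block $B$, let $I_B$ be the augmentation ideal of the group algebra of $\cG(B)$. Since $\cG(B)$ is perfect, $I_B^2=I_B$. We say that an $\cH_{g,1}$-module $V$ has \emph{degree at most $m$} if
\[
I_{B_0}I_{B_1}\cdots I_{B_m}V=0
\]
for all pairwise disjoint blocks $B_0,\dots,B_m$. This property passes to submodules and quotients.

\begin{lemma}\label{lem:dim}
If $1\le\dim V\le2^{g/7-2}$, then $V$ has degree at most $m=\lfloor(g-12)/30\rfloor$.
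\end{lemma}
\begin{proof}
Note that $g\ge14$. Take $l=\lfloor g/3\rfloor$ disjoint blocks $B_i$, and put $\Gamma=\prod_i\cG(B_i)$. Let $r$ be maximal with $I_{B_1}\cdots I_{B_r}V\ne0$. By change of coordinates, $r$ does not depend on the blocks or on their order, and we must show that $r\le m$.

The ideal generated by this product is idempotent, so it acts nontrivially on some composition factor of $V$ as a $\Gamma$-module. That factor is a tensor product of simple $\cG(B_i)$-modules. They are nontrivial for $i\le r$, and trivial for $i>r$ by maximality. A nontrivial simple module of a perfect group has dimension at least $2$. The same holds for every set of $r$ of the blocks, so
\[
\dim V\ge\binom lr2^r\ge(2l/r)^r.
\]
Suppose that $r>m$. Then $r\ge r_0=(g-11)/30$, and $l\ge10r_0$. The function $x\log(2l/x)$ is concave, and it is at least $r_0\log20$ at both ends of $[r_0,l]$. Since $20^7>2^{30}$, we get $\dim V\ge20^{r_0}>2^{(g-11)/7}$, a contradiction.
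\end{proof}

\begin{lemma}\label{lem:fan}
Let $Z$ be a summand of genus at least $3k$. There are disjoint blocks $B_1,\dots,B_k\subset Z$, elements $\phi_i\in\cG(B_i)$, and a fan $(d_1,\dots,d_k,d_\infty)$ of $Z$ such that
\[
\Bigl(\prod_{i\in S}\phi_i\Bigr)(d_\infty)=d_Sd_\infty\quad\text{for all }S\subset\{1,\dots,k\}.
\]
We can arrange either that it is a meridian fan, or that every $d_S$ with $S\ne\emptyset$ is a longitude.
\end{lemma}
\begin{proof}
Join $k$ disjoint blocks to the base point by disjoint arcs, in order. In $B_i$, take a fan $(z_i,y_i)$ of two meridians, or of two longitudes, lying in different handles. The loops $z_i$ and $z_iy_i$ are of the same kind, so there is $\phi_i\in\cG(B_i)$ with $\phi_i(z_i)=z_iy_i$. Put
\[
d_i=(z_1\cdots z_i)\,y_i\,(z_1\cdots z_i)^{-1},\qquad d_\infty=z_1\cdots z_k.
\]
The stated formula follows by multiplying out. The sequence $(d_1,\dots,d_k,z_1,\dots,z_k)$ arises from the fan $(z_1,y_1,\dots,z_k,y_k)$ by moves $(a,b)\mapsto(aba^{-1},a)$. So it is a fan, and so is $(d_1,\dots,d_k,d_\infty)$. In the meridian case it is a meridian fan. In the longitude case, for $i\in S$ the letter $y_i$ occurs once in $d_S$, so $d_S$ meets the meridian dual to $y_i$ once.
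\end{proof}

\begin{lemma}\label{lem:identities}
Let $V$ have degree at most $m$, let $k\ge2m+1$, and let $Z$ be a summand of genus at least $3k$. Let $c$ be a curve outside $Z$, joined to its base point. All sums below are over $S\subset\{1,\dots,k\}$.
\begin{enumerate}
\item For every meridian fan $(u_1,\dots,u_k)$ of $Z$, we have $\sum(-1)^{|S|}\sld c{u_S}=0$ on $V$.
\item Let $w$ be a $\cG(Z)$-equivariant map from the nonseparating meridian loops of $Z$ to $V$. For every meridian fan $(u_1,\dots,u_{k+1})$, we have $\sum(-1)^{|S|}w(u_Su_{k+1})=0$.
\item Let $c$ be a meridian, and let $v\in V$ and $\xi\in V^*$ be fixed by $\cG(Z)$. For every longitude loop $y$ of $Z$, we have $\xi(\sld cy^{\pm1}v)=\xi(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) and (2), transitivity allows us to use the meridian fan of Lemma~\ref{lem:fan}. The operator $\prod_i(1-\phi_i)$ vanishes on $V$. Applying it to $w(d_\infty)$ gives (2).

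For $Y\in\End V$ we have $\phi Y\phi^{-1}-Y=(\phi-1)Y\phi^{-1}+Y(\phi^{-1}-1)$. So, when $\prod_i(1-\Ad\phi_i)(Y)$ is expanded, each term has at least $m+1$ factors $\phi_i^{\pm1}-1$ on one side of $Y$, and it vanishes. Take $Y=\sld c{d_\infty}^{\pm1}$. By \eqref{eq:lantern}, we have $\sld c{d_Sd_\infty}=\sld c{d_S}\sld c{d_\infty}$. Cancelling the invertible factor $Y$ gives
\[
\sum(-1)^{|S|}\sld c{d_S}^{\pm1}=0.
\]
For the meridian fan, this is (1). For the longitude fan, every $\sld c{d_S}$ with $S\ne\emptyset$ is conjugate to $\sld cy$ under $\cG(Z)$. Evaluating on $v$ and $\xi$ gives (3).
\end{proof}

The next proposition extends the meridian analogue of (3) from a single slide to words of any length.

\begin{prop}\label{prop:words}
Let $V$ have degree at most $m$, and let $Z$ be a summand of genus at least $12m+3$. Let $P(u)$ be a product of operators, each of which either is independent of $u$ and commutes with $\cG(Z)$, or is a slide $\sld cu$ with $c$ outside $Z$ and joined to its base point. If $v\in V$ and $\xi\in V^*$ are fixed by $\cG(Z)$, then
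\[
\xi(P(u)v)=\xi(P(1)v)
\]
for every nonseparating meridian loop $u$ of $Z$.
\end{prop}
\begin{proof}
Put $n=2m+1$, so that $Z$ has genus at least $3(2n-1)$. For a function $F$ of a loop and a meridian fan of length $k$, write
\[
\Delta_kF=\sum_{S\subset\{1,\dots,k\}}(-1)^{|S|}F(u_S).
\]
The function $w(u)=P(u)v$ is $\cG(Z)$-equivariant. We claim that $\Delta_kw=0$ for all meridian fans with $n\le k\le2n-1$. The proposition follows from the claim, because $\xi(w(u_S))$ has the same value $\xi(w(u))$ for all $S\ne\emptyset$.

We prove the claim by induction on the number of factors of $P$. It holds for the empty product, and it is preserved by multiplying on the left by an operator independent of $u$. Suppose that it holds for $w$, and consider $F(u)=A(u)w(u)$ with $A(u)=\sld cu$.

Fix a meridian fan of length $2n-1$. By M\"obius inversion we can write
\[
A(u_S)=\sum_{T\subset S}A_T,\qquad w(u_S)=\sum_{T\subset S}w_T.
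\]
Up to sign, $A_T$ and $w_T$ are the alternating sums over the subfan indexed by $T$. They vanish for $|T|\ge n$, by Lemma~\ref{lem:identities}(1) and the inductive hypothesis. So $F(u_S)$ is a sum of terms $A_Tw_{T'}$ over $T\cup T'\subset S$ with $|T\cup T'|\le2n-2$. Hence $\Delta_{2n-1}F=0$.

Now let $n\le k<2n-1$, and extend a given meridian fan of length $k$ by a loop $u_{k+1}$. Then
\[
\Delta_{k+1}F=\Delta_kF-\sum_{S\subset\{1,\dots,k\}}(-1)^{|S|}F(u_Su_{k+1}).
\]
The last sum vanishes by Lemma~\ref{lem:identities}(2). Descending induction on $k$ proves the claim for $F$.
\end{proof}

\section{Proof of Theorem~\ref{thm:linear}}\label{sec:linear}
The first two steps are inductions on the degree, based on the following observation. Let $V$ have degree at most $m\ge1$, and let $W$ be a summand of genus $g-3$ disjoint from a block $B$. Then $I_BV$ is an $\cH(W)$-module of degree at most $m-1$. If $m=0$, the whole determinant one subgroup acts trivially by Lemma~\ref{lem:gen}(2), so both inductions start.

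\subsection{Slides act unipotently}
Let $X$ be a summand of genus $h$. Let $q$ be a nonseparating meridian outside $X$, joined to the base point of $X$ by an arc outside $X$. Denote by $\Pi_q$ the group generated by the slides $\sld sq$, where $s$ runs over the loops of $X$. Any two choices of $q$ and the arc differ by a mapping class supported outside $X$.

\begin{prop}\label{prop:slides}
If $V$ has degree at most $m$ and $g-h\ge24m+6$, then $\Pi_q$ acts unipotently on $V$.
\end{prop}
\begin{proof}
Outside $X$, choose a summand containing two disjoint summands $Z_1,Z_2$ of genus $12m+3$, and join it to $X$ by an arc. Choose a meridian fan $(q_1,q_2)$ in it, with $q_i$ coming from a loop of $Z_i$.

Let $\mathcal F$ be the free associative algebra on the set of loops $s$ of $X$. Define three representations of $\mathcal F$ on $V$ by
\[
x_1(s)=\sld s{q_1},\qquad x_2(s)=\sld s{q_2},\qquad x_{12}(s)=\sld s{q_1q_2}=x_1(s)x_2(s).
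\]
They are conjugate to each other. Call the one-dimensional representation $s\mapsto1$ trivial. For a representation $x$ of $\mathcal F$, let $b(x)$ be the total dimension of its nontrivial composition factors. We must show that $b(x_1)=0$.

Let $R\subset\End V$ be the algebra generated by the images of $x_1$ and $x_2$. Let $U$ be a composition factor of the $R$-module $V$. We claim:
\begin{equation}\label{eq:claim}
\text{if }b(x_1|_U)>0,\text{ then }x_2(s)=1\text{ on }U\text{ for all }s.
\end{equation}
Choose $z$ in the kernel of the trivial representation of $\mathcal F$ such that $x_1(z)$ is not nilpotent on $U$. Let $E$ be the projection of $V$ onto the sum of the generalized eigenspaces of $x_1(z)$ with nonzero eigenvalue. It is a polynomial in $x_1(z)$ without constant term. It is nonzero on $U$, and it commutes with $\cG(Z_2)$.

Let $B\subset Z_2$ be a block. There is a summand of genus $g-3$ that is disjoint from $B$ and contains $X$, $q_1$ and the arc between them. By induction, $\Pi_{q_1}$ acts unipotently on $I_BV$, so $EI_BV=0$. By Lemma~\ref{lem:gen}(2), we get $E\gamma=\gamma E=E$ for all $\gamma\in\cG(Z_2)$.

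Proposition~\ref{prop:words} now gives $EP(q_2)E=EP(1)E$ for every word $P$ in the operators $x_1(s)$ and $x_2(s)$. Hence $E\mathcal JE=0$, where $\mathcal J$ is the ideal of $R$ generated by all $x_2(s)-1$. The image of $R$ in $\End U$ is the simple algebra $\End U$. If $\mathcal J$ acted nontrivially on $U$, its image would contain the identity, and $E$ would vanish on $U$. This proves \eqref{eq:claim}. The same argument applies with the indices exchanged.

It follows that, for each $U$, either $b(x_1|_U)=b(x_2|_U)=0$, or one of $x_1,x_2$ is the identity on $U$ and $x_{12}$ equals the other. In all cases
\[
b(x_{12}|_U)\ge b(x_1|_U)+b(x_2|_U).
\]
Summing over $U$ gives $b(x_1)\ge2b(x_1)$, so $b(x_1)=0$.
\end{proof}

\subsection{The subgroup $\cN(X)$ acts unipotently}

\begin{prop}\label{prop:local}
Let $V$ have degree at most $m$, and let $X$ be a summand of genus $h\ge3$. If $g-h\ge24m+6$ and $g-2h\ge6m+3$, then $\cN(X)$ acts unipotently on $V$.
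\end{prop}
\begin{proof}
By Kolchin's theorem, it suffices to show that each $f\in\cN(X)$ is unipotent. Let $E$ be the projection onto the sum of the generalized eigenspaces of $f$ with eigenvalue different from $1$. Then $E=p(f)$ for a polynomial $p$ with $p(1)=0$, and we must show that $E=0$. Consider the group
\[
\cA=\{\gamma\in\cH_{g,1}\mid\gamma E=E\gamma=E\}.
\]

\smallskip\noindent\emph{Step 1: $\cA$ contains $\cG(Z)$ for every summand $Z$ of genus at least $3$ disjoint from $X$.}
Let $B$ be a block disjoint from $X$. By induction, $f$ is unipotent on $I_BV$, so $EI_BV=0$. Since $E$ commutes with $\cG(B)$, we get $\cG(B)\subset\cA$. Now apply Lemma~\ref{lem:gen}(2).

\smallskip\noindent\emph{Step 2: $\cA$ contains every $\Pi_q$.}
The element $f$ normalizes $\Pi_q$. By the Birman exact sequence, $\Pi_q$ is a central extension of $\pi_1\Sigma_X$ by a group generated by a power of $t_q$, and $f$ commutes with $t_q$. Also, $f$ acts trivially on $H_1(X)$, and by duality on the kernel of $H_1(\Sigma_X)\to H_1(X)$. So $f$ acts unipotently on the abelianization of $\Pi_q$.

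Let $R\subset\End V$ be the span of $\Pi_q$, and let $I\subset R$ be the image of the augmentation ideal. Then $\Ad f$ is unipotent on $I/I^2$, and hence on every $I^j/I^{j+1}$. By Proposition~\ref{prop:slides}, $I$ is nilpotent, so $\Ad f$ is unipotent on $R$. Thus $R$ preserves the generalized eigenspaces of $f$, and it commutes with $E$.

Extend $q$ to a meridian fan $(q,q')$ in a block $Z$ disjoint from $X$. The operators $\sld sq$, $\sld s{q'}$ and $\sld s{qq'}$ are conjugate under $\cG(Z)$, so by Step~1 they agree on $EV$. The third is the product of the first two, so all three are the identity on $EV$.

\smallskip
We now fix coordinates. Split $X$ into $h$ handles, with meridians $p_i$ and dual longitudes $b_i$. Outside $X$, choose $g-h$ disjoint handles, with oriented meridians $q_i$ and dual longitudes $y_i$. Let $X'$ be a summand of genus $h$ that contains the first $h$ of these outer handles and is disjoint from $X$ and from the others.

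\smallskip\noindent\emph{Step 3: an element that fixes all the oriented meridians $q_i$ lies in $\cH(X)\,\cA$.}
Cutting along the disks bounded by the $q_i$ gives a copy of $X$ with $2(g-h)$ new marked disks. Forgetting these disks maps the element to $\cH(X)$, and the inclusion of $X$ splits this map. The kernel is the framed pure braid group of the new disks. It is generated by slides $\sld sq$, and by twists along meridians disjoint from $X$ that enclose one or two new disks. The slides lie in $\cA$ by Step~2. Each of the twists is supported in a block disjoint from $X$, so it lies in $\cA$ by Step~1.

\smallskip\noindent\emph{Step 4: there is $\gamma$ with $E\gamma E=E$ that takes $q_i$ to $p_i$ for $i\le h$ and fixes $q_i$ for $i>h$.}
For $i\le h$, choose disjoint arcs $\epsilon_i$ from a point near $p_i\cap b_i$ to a point near $q_i\cap y_i$. We require each to cross $\partial\Sigma_X$ once and to avoid the other handles. The arc $\epsilon_i$ and the two handles that it joins form a summand $P_i$ of genus $2$, and the $P_i$ are disjoint. Let $e_i$ be the band sum of $p_i$ and $q_i$ along $\epsilon_i$. For suitable signs, the slides
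\[
d_i=\sld{p_i}{y_i}^{\pm1},\qquad a_i=\sld{b_i}{q_i}^{\pm1}
\]
along $\epsilon_i$ satisfy $d_i(q_i)=e_i=a_i(p_i)$. Both are supported in $P_i$. Put $\gamma=(a_1\cdots a_h)^{-1}d_1\cdots d_h$. It acts on the $q_i$ as required, and $a_i\in\cA$ by Step~2.

Fix $i\le h$. Join the $i$-th outer handle to $6m+2$ of the last $g-2h$ outer handles, by arcs avoiding $X$, $\epsilon_i$ and all $P_j$ with $j\ne i$. This gives a summand $Z$ of genus $6m+3$. The group $\cG(Z)$ lies in $\cA$ and commutes with $d_j$ for $j\ne i$. So Lemma~\ref{lem:identities}(3) gives
\[
E\,d_id_{i+1}\cdots d_h\,E=E\,d_{i+1}\cdots d_h\,E.
\]
Applying this for $i=1,\dots,h$ yields $E\gamma E=E$.

\smallskip\noindent\emph{Step 5: conclusion.}
By change of coordinates, there is $\tau\in\cH_{g,1}$ that exchanges $X$ and $X'$ and satisfies $\tau(q_i)=\gamma(q_i)$, as oriented curves, for all $i$. By Step~3, $\gamma=\tau\mu\kappa$ with $\mu\in\cH(X)$ and $\kappa\in\cA$. The conjugate $f'=(\tau\mu)f(\tau\mu)^{-1}$ lies in $\cG(X')\subset\cA$. Therefore
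\[
E=E\gamma E=E\,\tau\mu\,p(f)=E\,p(f')\,\tau\mu=p(1)\,E\,\tau\mu=0.\qedhere
\]
\end{proof}

\subsection{Passing to the whole handlebody}
Let $V\ne0$ have degree at most $m$, where $m\ge1$ and $g\ge30m+12$. Put $h=6m+6$. The hypotheses of Proposition~\ref{prop:local} hold, so $\cN_{[1,h]}$ acts unipotently on $V$. Here $[a,b]$ denotes an interval of integers.

\begin{lemma}\label{lem:localgen}
The image of $\cN_{g,1}$ in $\GL(V)$ is generated by the images of the groups $\cN_J$ with $|J|\le3$.
\end{lemma}
\begin{proof}
Let $M$ be the group that they generate. If $3\le|J'|\le5$, then $\cN_{J'}$ is conjugate into $\cN_{[1,h]}$, so its image is nilpotent. A subgroup of a nilpotent group that surjects onto the abelianization is the whole group. By Lemma~\ref{lem:H1}, applied to $W_{J'}$, the image of $\cN_{J'}$ therefore lies in $M$.

An element of $\cH_{\{i,i+1\}}$ conjugates $\cN_J$ into $\cN_{J\cup\{i,i+1\}}$. So $M$ is normalized by $\cH_{g,1}$, by Lemma~\ref{lem:gen}(3). It contains the image of a nonseparating meridian twist, and hence that of $\cL_{g,1}$. It also contains the images of lifts of the Magnus generators.
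\end{proof}

Call a vector \emph{short} if it is fixed by $\cG_{[3m+1,g]}$. Write $I_i$ for the ideal $I_B$ of the block $B=W_{[3i-2,3i]}$.

\begin{lemma}\label{lem:short}
Put $t=3m+3$, and let $u\ne0$ be fixed by $\cG_{[t+1,g]}$. Then the $\cH_{[1,h]}$-submodule generated by $u$ contains a nonzero short vector.
\end{lemma}
\begin{proof}
For $0\le j\le m+1$, let $Y_j$ be the $\cH_{[1,t+3j]}$-submodule generated by $u$. Note that $t+3(m+1)=h$. Let $r_j$ be the largest $r$ with $I_1\cdots I_rY_j\ne0$. The $m+2$ numbers $r_j$ are nondecreasing and lie in $[0,m]$. So $r_j=r_{j+1}=r$ for some $j$.

Take a nonzero $v\in I_1\cdots I_rY_j$. It lies in $Y_j$, so it is fixed by $\cG_{[t+3j+1,g]}$. Put $J=[3r+1,t+3j+3]$. Every block $B\subset W_J$ is the image of $W_{[3r+1,3r+3]}$ under an element of $\cH_J$. This element commutes with $I_1,\dots,I_r$ and preserves $Y_{j+1}$. Since $r_{j+1}=r$, we get $I_Bv=0$, and so $v$ is fixed by $\cG_J$. By Lemma~\ref{lem:gen}(4), $v$ is fixed by $\cG_{[3r+1,g]}$, and it is short.
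\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By Lemma~\ref{lem:dim}, it suffices to treat modules of degree at most $m$ with $g\ge30m+12$. The case $m=0$ is clear, so we are in the setting above. The fixed space of $\cN_{g,1}$ is a submodule, and the bound on the degree passes to quotients. So it is enough to find one nonzero fixed vector.

Nonzero short vectors exist: take any nonzero element of $I_1\cdots I_rV$ with $r$ maximal. Let $I$ be the augmentation ideal of $\cN_{[1,h]}$. The subspaces $I^jV$ are $\cH_{[1,h]}$-submodules, and they vanish for large $j$. Choose a nonzero short vector $v\in I^jV$ with $j$ as large as possible.

Let $f\in\cN_{[1,3m+3]}$. The vector $(f-1)v$ lies in $I^{j+1}V$ and is fixed by $\cG_{[3m+4,g]}$. If it were nonzero, Lemma~\ref{lem:short} would give a nonzero short vector in $I^{j+1}V$. Hence $v$ is fixed by $\cN_{[1,3m+3]}$, as well as by $\cG_{[3m+1,g]}$.

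If $|J|\le3$, then an element of $\cG_{[3m+1,g]}$ carries $W_J$ into $W_{[1,3m+3]}$: move the handles of $J-[1,3m]$, with their arcs, to the first positions after $3m$. So $v$ is fixed by $\cN_J$. By Lemma~\ref{lem:localgen}, it is fixed by $\cN_{g,1}$.
\end{proof}

\end{document}
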